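\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\core}{\mathit{core}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Auction}{\textsc{Auction}}

\title{Parallel Batch-Dynamic Coreness Decomposition:\\ Optimal Approximation with Deterministic Worst-Case Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic parallel batch-dynamic algorithm that maintains a $(2+\eps)$-approximation of the coreness of every vertex. For constant $\eps$, each batch of $b$ edge insertions and deletions takes $O(b\log^2 n\log\log n)$ work and $O(\log^3 n)$ depth in the worst case. The $\log\log n$ factor is the cost of deterministic parallel sorting. It disappears in the sequential setting, and in expectation if we sort with randomness. The previous parallel worst-case algorithm, due to Ghaffari and Koo [SPAA'25], is randomized and gives a $(4+\eps)$-approximation with $O(b\log^9 n)$ work and $O(\log^7 n)$ depth. Under the OMv conjecture, no factor below $2$ is possible with polylogarithmic work.

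The same data structure maintains $(1+\eps)$-approximations of the graph density and of all local densities. For these problems and for coreness, it also improves the best worst-case update times known for sequential algorithms.
\end{abstract}

\section{Introduction}
This paper shows that coreness can be maintained under batches of edge updates deterministically, within the best possible constant factor, and with about $\log^2 n$ work per edge in every batch. We first describe the setting and the earlier work, and then state the results.

\subsection{Context: Problems and the Computation Model}
\paragraph{Problems.}
Let $G=(V,E)$ be a simple graph on $n$ vertices. The \emph{coreness} $\core(v)$ is the largest $k$ for which $v$ lies in a subgraph of minimum degree at least $k$. The \emph{density} is $\rho(G)=\max_{\emptyset\ne S\subseteq V}|E[S]|/|S|$. The \emph{arboricity} $\lambda(G)$ is the least number of forests that cover $E$, and it satisfies $\rho(G)\le\lambda(G)\le2\rho(G)$. The \emph{local density} $\rho(v)$ is the load of $v$ when the edges are split between their endpoints as evenly as possible (Definition~\ref{def:local}). As in \cite{GK25}, an approximation factor is the ratio between the largest and the smallest value that the estimate is allowed to take.

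\paragraph{Computational model.}
We measure work and depth on an arbitrary-write CRCW PRAM with $O(\log n)$-bit words and a memory of polynomial size that is initially zero. The graph starts with no edges and changes by batches of insertions and deletions. A \emph{worst-case} bound applies to each batch separately, whereas an \emph{amortized} bound applies only to the total over a sequence of batches.

\subsection{State of the Art}
\paragraph{Parallel algorithms for coreness.}
Liu, Shi, Yu, Dhulipala, and Shun \cite{LSYDS22} maintain a $(4+\eps)$-approximation with $O(\log^2 n)$ amortized work per edge, matching the sequential result of Sun, Chan, and Sozio \cite{SCS20}. Ghaffari and Koo \cite{GK25} obtained the same factor with a worst-case bound of $O(\eps^{-15}\log^9 n)$ work per edge. Recently, De Man, Dhulipala, Gowda, and Wang \cite{DDGW26} reached the factor $2+\eps$ with $O(\eps^{-5}\log n)$ expected work per edge, but their bound is amortized. Couto and Fernandes \cite{CF25} showed that, under the OMv conjecture, no constant factor below $2$ is achievable with polylogarithmic update and query time.

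\paragraph{Sequential worst-case algorithms.}
Improving on Sawlani and Wang \cite{SW20}, Chekuri et al.\ \cite{CCH24} maintain a $(1+\eps)$-approximation of the density in $O(\eps^{-6}\log^3 n\log\lambda)$ worst-case time. Christiansen, van der Hoog, and Rotenberg \cite{CHR24} showed that this algorithm approximates all local densities in $O(\eps^{-6}\log^4 n)$ worst-case time. By Lemma~\ref{lem:local}, that also gives a $(2+\eps)$-approximation of coreness.

\paragraph{Orientations under an arboricity promise.}
Suppose that a bound $\alpha$ on the arboricity is promised for the whole update sequence. Berglin and Brodal \cite{BB20} maintain outdegree $O(\alpha+\log n)$ in $O(\log n)$ worst-case time, which implies outdegree $O(\alpha)$ in $O(\log^2 n)$ time. Blelloch et al.\ \cite{BBD26} match both bounds in expectation in the batch-dynamic setting. The amortized time for outdegree $O(\alpha)$ has recently dropped far below $\log n$ \cite{HW26,DENS26}, but to our knowledge $O(\log^2 n)$ is still the best worst-case bound. These algorithms do not estimate density or coreness.

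\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
\hline
Source & Factor & Work per edge & Guarantee & Depth\\
\hline
\cite{LSYDS22} & $4+\eps$ & $\log^2 n$ & amortized, randomized & $\log^2 n\log\log n$\\
\cite{DDGW26} & $2+\eps$ & $\log n$ & amortized, expected & $\log^4 n$\\
\cite{GK25} & $4+\eps$ & $\log^9 n$ & worst-case, randomized & $\log^7 n$\\
\cite{CCH24,CHR24} & $2+\eps$ & $\log^4 n$ & worst-case, deterministic & sequential\\
\hline
Theorem~\ref{thm:core} & $2+\eps$ & $\log^2 n\log\log n$ & worst-case, deterministic & $\log^3 n$\\
Theorem~\ref{thm:core} & $2+\eps$ & $\log^2 n$ & worst-case, expected & $\log^3 n$\\
Theorem~\ref{thm:core} & $2+\eps$ & $\log^2 n$ & worst-case, deterministic & sequential\\
\hline
\end{tabular}
\caption{Asymptotic bounds for dynamic coreness with constant $\eps$. The depth in \cite{DDGW26} is measured in the binary-forking model.}
\end{table}

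\subsection{Our Results}
Throughout, $1/n\le\eps<0.1$. We write $\sigma$ for the work per item needed to group items by an integer key. Deterministically, $\sigma=O(\log\log n)$. We have $\sigma=O(1)$ on a sequential machine, and $\sigma=O(1)$ in expectation with a randomized parallel semisort. In the last case, randomness affects only the work.

\begin{theorem}[\textbf{Coreness Approximation}]\label{thm:core}
There is a deterministic parallel batch-dynamic data structure that stores, for every vertex $v$, an estimate satisfying
\[\core(v)\le\core_{ALG}(v)\le(2+\eps)\,\core(v).\]
It takes:
\begin{itemize}
\item $O(\eps^{-1}\log n)$ work and depth to initialize on the empty graph;
\item $O(b\,\sigma\,\eps^{-4}\log^2 n)$ work and $O(\eps^{-2}\log^3 n)$ depth for each batch of $b$ insertions and deletions, in the worst case.
\end{itemize}
\end{theorem}

No bound on the arboricity is assumed, and the updates may depend on earlier outputs.

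\begin{theorem}[\textbf{Density, Arboricity, and Low Outdegree Orientation}]\label{thm:density}
Within the bounds of Theorem~\ref{thm:core}, we can deterministically maintain:
\begin{itemize}
\item an estimate $\rho_{ALG}(v)\in[\rho(v),(1+\eps)\rho(v)]$ for every vertex $v$;
\item estimates $\rho_{ALG}\in[\rho(G),(1+\eps)\rho(G)]$ and $\lambda_{ALG}\in[\lambda(G),(2+\eps)\lambda(G)]$;
\item an orientation with maximum outdegree at most $(2+\eps)\rho(G)$.
\end{itemize}
\end{theorem}

As in \cite{GK25}, this orientation is the one stored by a substructure that is selected after each batch. With sampling, one more logarithm can be saved for vertices of large coreness.

\begin{theorem}[\textbf{Logarithmic Work for Large Coreness}]\label{thm:sample}
Against an oblivious adversary, there is a randomized data structure that processes each batch of $b$ updates in $O(b\,\eps^{-3}\log n)$ expected work and $O(\eps^{-2}\log^3 n)$ depth. After any given batch, with high probability, every vertex satisfies
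\[\core(v)\le\core_{ALG}(v)\le(2+\eps)\max\{\core(v),\,K_1\},\qquad\text{where }K_1=O(\eps^{-2}\log n).\]
\end{theorem}

\paragraph{What remains open.}
Ideally, the $O(\log n)$ amortized work of \cite{DDGW26} would hold in the worst case and for all vertices. We do not achieve this: Theorem~\ref{thm:sample} reaches it only in expectation and only for coreness at least $K_1$. For our approach, going below $\log^2 n$ would mean improving the worst-case bound for $O(\alpha)$-orientations mentioned above. We also do not optimize space, which is polynomial here and linear in \cite{DDGW26}.

\subsection{An Application to Explicit Orientations}
Algorithms that use an orientation often need a single one, together with a list of its changes.

\begin{corollary}[\textbf{Explicit Adaptive Orientation}]\label{cor:orient}
We can deterministically maintain an orientation in which every vertex $v$ has outdegree at most $9\rho(v)\le9\,\core(v)$. Each batch of $b$ updates reorients $O(b\log^2 n)$ edges, which are reported, and takes $O(b\,\sigma\log^2 n)$ work and $O(\log^3 n)$ depth.
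\end{corollary}

Without a promise on the arboricity, the best previous worst-case time for outdegree $O(\lambda)$ was $O(\log^3 n\log\lambda)$ \cite{CCH24}.

\subsection{Technical Overview}
\paragraph{An auction for one threshold.}
Fix $k$. We want to decide, for every $v$ and up to a factor $1+O(\eps)$, whether $\rho(v)$ is above or below $k$. As in \cite{SW20}, we replace each edge by $q$ copies. Each vertex offers about $K=qk$ \emph{seats}, and the copies compete for seats at their endpoints. Prices range from $0$ to $L=O(\eps^{-1}\log n)$. In equilibrium, the prices at $v$ answer the question for $v$.

An update disturbs the equilibrium by creating \emph{tokens}. An insertion creates copies without a seat, and a deletion creates empty seats of positive price. We move the former by the auction algorithm of Bertsekas \cite{Ber88}, and the latter by a reverse auction in the style of \cite{BCT93}.

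\paragraph{Making the steps pay.}
An auction can take very long to place a single token. We therefore give a seat of price $p$ the weight $1-\gamma p$, where $\gamma=\Theta(\eps/L)$, and only ask that the total weight at each vertex stay close to $K$. Each price increase frees weight $\gamma$. After about $1/\gamma$ steps, a token has freed enough weight to pay for a new seat. This is true wherever the token goes. Unlike in the token-dropping game of \cite{GK25}, we never have to search for a good edge.

\paragraph{Controlling the errors.}
The freed weight is spread over many vertices, but the new seat is placed at one. Errors can therefore accumulate, as in a cup game \cite{DS87,BFK19}. In each batch we trim the largest errors, which creates a comparable number of additional tokens. An exponential potential then shows that all errors stay $O(\log n)$. This is negligible once $K=\Omega(\eps^{-1}\log n)$.

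The closest precedent is the counter game of Berglin and Brodal \cite{BB20} and its batch version in \cite{BBD26}, whose ``skylines'' resemble our trimming step. Their potential refers to an offline orientation, exists only under the arboricity promise, and is used only for upper bounds. Our weights are stored by the algorithm, need no promise, and control the error in both directions. This is what lets the prices certify dense regions as well as sparse ones.

\paragraph{Finishing in few rounds.}
All tokens move simultaneously, in stages of $O(1/\gamma)$ rounds. A vertex absorbs a token if its error stays below the threshold of the stage. After the first stage, we raise the threshold by one per stage and show that each stage leaves at most a quarter of its tokens. The potential charged per absorbed token only doubles from one stage to the next. Hence both the work and the potential increase are geometric sums.

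Finally, threshold $k$ needs only $q=O(1+\log n/(\eps k))$ copies. Over all thresholds, an update thus creates $O(\eps^{-2}\log n)$ tokens, each costing $O(\eps^{-2}\log n)$ steps.

\paragraph{Roadmap.}
Section~\ref{sec:prelim} collects definitions and tools. Section~\ref{sec:equil} defines equilibria and relates them to local density. Section~\ref{sec:maintain} shows how to maintain them. Section~\ref{sec:main} proves the three theorems, and Section~\ref{sec:app} proves the corollary.

\section{Preliminaries}\label{sec:prelim}
\subsection{Definitions}
Logarithms are binary unless written $\ln$. A \emph{fractional orientation} splits each edge into two nonnegative shares that sum to $1$, one for each endpoint. The \emph{load} of a vertex is the sum of its shares.

\begin{definition}[\textbf{Local Density} \cite{TG15,DCS17}]\label{def:local}
Let $y$ be a fractional orientation that minimizes the sum of the squared loads. The local density $\rho(v)$ is the load of $v$ under $y$.
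\end{definition}

The loads are unique by strict convexity. We use only the following property of $y$, which holds because otherwise shifting a little of the share would lower the objective:
\begin{equation}\label{eq:opt}
\text{if $u$ has a positive share of the edge $\{u,v\}$, then }\rho(u)\le\rho(v).
\end{equation}
The next lemma is known (see \cite{DCS17,CSS21}). We include its short proof.

\begin{lemma}\label{lem:local}
Every vertex satisfies $\rho(v)\le\core(v)\le2\rho(v)$. Moreover, $\max_v\rho(v)=\rho(G)$.
\end{lemma}
\begin{proof}
Let $W=\{u:\rho(u)\ge\rho(v)\}$. By \eqref{eq:opt}, a vertex of $W$ has positive shares only on edges inside $W$. Its degree in $G[W]$ is thus at least its load, so $\core(v)\ge\rho(v)$. If $v$ has maximum load, the same observation gives $|E[W]|\ge\rho(v)|W|$. Conversely, $|E[S]|\le\sum_{u\in S}\rho(u)$ for every $S$. Hence $\max_v\rho(v)=\rho(G)$.

Now let $S\ni v$ induce minimum degree $\core(v)$, and let $T$ consist of the vertices of least load in $S$. At least $\core(v)|T|/2$ edges of $G[S]$ touch $T$. By \eqref{eq:opt}, each of them is assigned entirely to $T$. The common load in $T$ is therefore at least $\core(v)/2$, and $\rho(v)$ is no smaller.
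\end{proof}

\subsection{Basic Tools}
\paragraph{Grouping.}
We need to arrange $N\le\poly(n)$ items, with integer keys bounded by $\poly(n)$, so that equal keys are adjacent. Bhatt et al.\ \cite{BDH91} sort such items deterministically in $O(N\log\log n)$ work and $O(\log n)$ depth. Sequentially, a table indexed by the keys groups them in $O(N)$ time.

The semisort of Gu et al.\ \cite{GSSB15} takes $O(N)$ expected work, and $O(\log N)$ depth with high probability in $N$. To get $O(N)$ expected work and $O(\log n)$ depth with certainty, group sequentially if $N\le\log n$. Otherwise run the semisort, and fall back on \cite{BDH91} if it fails or runs too long. In all cases we write the cost as $O(\sigma N)$ work and $O(\log n)$ depth.

\paragraph{Bags.}
A \emph{bag} is an unordered set stored in a prefix of an array, where each element records its position. Each bag has its own address range. Reading or appending $j$ elements is immediate. To delete $j$ elements, we move the survivors among the last $j$ cells into the gaps, using prefix sums. After grouping by bag, any $N$ such element operations take $O(N)$ work and $O(\log n)$ depth.

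\section{Equilibria and Their Relation to Density Measures}\label{sec:equil}
Let $\delta$ be the largest power of two that is at most $\eps/20$, and set
\[
M=\lceil2\delta^{-1}\ln n\rceil,\qquad L=2M,\qquad\gamma=\delta/L.
\]
Then $(1+\delta)^M>n$, and $1/\gamma=O(\delta^{-2}\log n)$ is an integer. Fix positive integers $q$ and $K$, and replace each edge by $q$ \emph{copies}.

\begin{definition}[\textbf{Configuration}]
In a configuration, each vertex $v$ has a \emph{level} $h(v)\in\{0,\dots,L\}$ and a set of \emph{seats}, each with a \emph{price} in $\{0,\dots,L\}$. A seat of $v$ is empty or holds one copy of an edge incident to $v$. Each copy is \emph{seated}, \emph{parked}, or \emph{free}. A seated copy has the price of its seat, and a parked copy has price $L+1$. The configuration is \emph{consistent} if:
\begin{itemize}
\item[(C1)] every seat of a vertex $v$ has price at least $h(v)$;
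\item[(C2)] every seated or parked copy of an edge $\{u,v\}$ has price at most $\min\{h(u),h(v)\}+1$.
\end{itemize}
\end{definition}

\begin{definition}[\textbf{Tokens and Equilibrium}]
A \emph{hole} is an empty seat of positive price. A \emph{token} is a free copy or a hole. An \emph{equilibrium} is a consistent configuration without tokens.
\end{definition}

\begin{definition}[\textbf{Surplus}]
A seat of price $p$ has \emph{weight} $w(p)=1-\gamma p\in[1-\delta,1]$. The \emph{surplus} $r(v)$ is the total weight of the seats of $v$, minus $K$. An equilibrium is \emph{accurate} if $|r(v)|\le\delta K$ for all $v$.
\end{definition}

In an accurate equilibrium, the number $s(v)$ of seats of $v$ satisfies
\begin{equation}\label{eq:seats}
(1-\delta)K\le s(v)\le\tfrac{1+\delta}{1-\delta}K.
\end{equation}
We call $v$ \emph{high} if $h(v)\ge M$. By (C2), both endpoints of a parked copy are high. The following lemma is a ball-growing argument of the kind used in \cite{SW20,CHR24,GK25}.

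\begin{lemma}\label{lem:threshold}
Let $k=K/q$. In an accurate equilibrium, every high vertex has $\rho(v)>k/(1+4\delta)$, and every other vertex has $\rho(v)<(1+4\delta)k$.
\end{lemma}
\begin{proof}
Suppose that $v$ is high. Let $U_i=\{u:\rho(u)\le\rho(v),\ h(u)\ge i\}$, so that $v\in U_M$. Fix $1\le i\le M$ and a seat of a vertex $u\in U_i$. Its price is at least $i\geq 1$, so it holds a copy of some edge $\{u,z\}$. By (C2), $h(z)\ge i-1$. If $\rho(z)\le\rho(v)$, both endpoints lie in $U_{i-1}$. Otherwise $\rho(z)>\rho(u)$, and \eqref{eq:opt} assigns the whole edge to $u$. In both cases $y$ assigns the edge entirely to $U_{i-1}$, and there are at most $\rho(v)|U_{i-1}|$ such edges. With \eqref{eq:seats} we get
\[(1-\delta)K\,|U_i|\le q\,\rho(v)\,|U_{i-1}|.\]
If $\rho(v)\le\frac{1-\delta}{1+\delta}k$, this gives $|U_0|\ge(1+\delta)^M>n$, which is impossible. So $\rho(v)>\frac{1-\delta}{1+\delta}k\ge k/(1+4\delta)$.

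Suppose now that $v$ is not high. Let $W_i=\{u:\rho(u)\ge\rho(v),\ h(u)\le i\}$, so that $v\in W_M$. Fix $M\le i<L$. At least $\rho(v)|W_i|$ edges give a positive share to a vertex of $W_i$. By \eqref{eq:opt}, both endpoints of such an edge have local density at least $\rho(v)$. By (C2), each of its copies has price at most $i+1\le L$, and so is seated. By (C1), its seat belongs to a vertex of $W_{i+1}$. Therefore
\[q\,\rho(v)\,|W_i|\le\tfrac{1+\delta}{1-\delta}K\,|W_{i+1}|.\]
If $\rho(v)\ge\frac{(1+\delta)^2}{1-\delta}k$, this gives $|W_L|\ge(1+\delta)^M>n$. So $\rho(v)<\frac{(1+\delta)^2}{1-\delta}k\le(1+4\delta)k$.
\end{proof}

\section{Batch-Dynamic Maintenance of Equilibria}\label{sec:maintain}
The goal of this section is the following theorem.

\begin{theorem}\label{thm:auction}
For positive integers $q,K\le\poly(n)$, there is a deterministic data structure $\Auction(q,K)$ that maintains an equilibrium with
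\[|r(v)|\le6+\log(qn^2)\qquad\text{for all }v.\]
It takes:
\begin{itemize}
\item $O(1)$ work to initialize;
\item $O(b\,\sigma\,q/\gamma)$ work and $O(\gamma^{-1}\log^2 n)$ depth for each batch of $b$ updates.
\end{itemize}
A batch changes $O(bq/\gamma)$ vertices and copies, and these are reported.
\end{theorem}

Initially each vertex has level $0$ and $K$ empty seats of price $0$. We process the deletions of a batch first and its insertions second, so we may assume that a batch has only one kind of update. In an insertion batch, all tokens will be free copies, and the \emph{error} of $v$ is $x(v)=r(v)$. In a deletion batch, all tokens will be holes, and the error is $x(v)=-r(v)$.

Both kinds of batches are processed in rounds with the same properties.

\begin{lemma}\label{lem:round}
Consider a consistent configuration with $N\ge1$ tokens, all of the kind belonging to the current batch. For each integer $\theta$ there is a procedure, called a \emph{round with threshold $\theta$}, that takes $O(\sigma N)$ work and $O(\log n)$ depth. It preserves consistency and the kind of the tokens, and does not increase their number. At each vertex $v$ it performs $a_v$ \emph{absorptions}, each of which ends a token, and $d_v$ \emph{price steps}. If $x$ and $x'$ are the errors before and after the round, then:
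\begin{itemize}
\item[(R1)] $x'(v)\le x(v)+a_v-\gamma d_v$, and $x'(v)\ge x(v)$ if $d_v=0$;
\item[(R2)] $x'(v)\le\theta$ if $a_v>0$, and $x'(v)>\theta-1$ if $d_v>0$.
\end{itemize}
Furthermore:
\begin{itemize}
\item[(R3)] if $R$ consecutive rounds start with $N$ tokens, end with $N'$ tokens, and perform $D$ price steps in total, then $RN'\le2LN+4D$.
\end{itemize}
\end{lemma}

Section~\ref{sec:ds} describes the data structures. Sections~\ref{sec:ins} and~\ref{sec:del} prove Lemma~\ref{lem:round} for insertions and deletions. Section~\ref{sec:batch} derives Theorem~\ref{thm:auction} from it.

\subsection{Data Structures}\label{sec:ds}
Each vertex stores its level, the integer $r(v)/\gamma$, and its number of empty seats of price $0$. The last number is stored as an offset from $K$, so that zeroed memory represents the initial state. Copies are found by direct addressing, and each stores its status, holder, and price. The tokens are kept in an array, where a hole is a pair of a vertex and a price.

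For each vertex $v$ and price $p$ we keep two bags. One contains the copies seated at $v$ with price $p$. The other contains all seated or parked copies of price $p$ that are incident to $v$. Moving a copy costs $O(1)$ bag operations, and changing a level costs none.

Finally, between batches we keep the vertices in bags according to $\lceil r(v)\rceil$, and separately according to $\lceil-r(v)\rceil$. Only values of at least $6$ are stored. These bags are refreshed at the end of each batch for the vertices that it touched.

\subsection{Incremental Updates}\label{sec:ins}
A round with threshold $\theta$ has two steps.
\begin{enumerate}
\item Each free copy selects an endpoint of minimum level. If that level is $L$, the copy is parked. Otherwise it \emph{bids} at the selected endpoint.
\item Consider a vertex $v$ with $j\ge1$ bids, level $h$, and $m$ seats of price exactly $h$. For $0\le a\le j$, define
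\[d(a)=\min\{j-a,\,m\},\qquad x_a=x(v)+a\,w(h+1)-\gamma\,d(a).\]
Choose the largest $a$ with $x_a\le\theta$, or $a=0$ if there is none. Then:
\begin{itemize}
\item $a$ bidders receive new seats of price $h+1$. These are the absorptions.
\item $d(a)$ other bidders take distinct seats of price $h$, and the prices of these seats rise to $h+1$. Their previous occupants, if any, become free. These are the price steps.
\item The remaining bidders are \emph{refused} and stay free. If there are any, $h(v)$ increases by one.
\end{itemize}
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:round} for insertions]
\emph{Consistency.} Levels do not decrease. A copy that is seated or parked in this round gets a price one above the smaller level of its endpoints at the start of the round. So (C2) is preserved. A vertex raises its level only if $d(a)=m$, and then it has no seat of price $h$ left. So (C1) is preserved. Every seat that is created or repriced is occupied, so no hole appears. We let a bidder that evicts a copy pass its token to that copy. Then no new tokens arise.

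\emph{Errors.} The new error is exactly $x_a$, which gives (R1). If $a>0$, then $x_a\le\theta$ by the choice of $a$. If $d(a)>0$, then $a<j$ and $x_{a+1}>\theta$. Since $x_{a+1}-x_a\le w(h+1)+\gamma\le1$, we get $x_a>\theta-1$. This is (R2).

\emph{Progress.} Define the \emph{rank} of a free copy of $\{u,v\}$ as
\[2\min\{h(u),h(v)\}+\mathbf 1[h(u)\ne h(v)]\ \in\ [0,2L].\]
The rank never decreases when levels rise, and it increases when an endpoint of minimum level rises. Thus a refusal increases the rank of a token by at least $1$. In an eviction at level $h$, the bidder has rank at most $2h+1$. The evicted copy had price $h$, so by (C2) its rank is at least $2h-2$. Thus an eviction lowers the rank of the token by at most $3$.

A token survives a round only through a refusal or an eviction. If it survives $f$ refusals and $e$ evictions, then $f-3e\le2L$, and so $f+e\le2L+4e$. Each eviction is a price step. Summing over the $N'$ tokens that survive all $R$ rounds gives (R3).

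\emph{Cost.} We group the bids by vertex and test the $j+1$ values of $a$ in parallel. A vertex with $j$ bids touches at most $j$ seats, so there are $O(N)$ bag operations.
\end{proof}

\subsection{Decremental Updates}\label{sec:del}
Here a round with threshold $\theta$ has three steps.
\begin{enumerate}
\item At each vertex $v$, the holes of price $h(v)$ \emph{claim} distinct copies of price $h(v)+1$ incident to $v$, until the holes or the copies run out. A claimed copy may be parked or seated at either endpoint. Every hole that makes no claim, whatever its price, is \emph{stuck}.
\item A copy is claimed at most twice, once from each endpoint. It moves into one of the holes that claimed it, and so its price drops by one. If it was seated, its former seat becomes a hole and inherits the token. If it was parked, the token ends.
\item Consider a vertex $v$ with $j\ge1$ stuck holes, of prices $p_1,\dots,p_j$. For $0\le a\le j$, define
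\[x_a=x(v)+\sum_{t\le a}w(p_t)-\gamma\,(j-a).\]
Choose the largest $a$ with $x_a\le\theta$, or $a=0$ if there is none. Then:
\begin{itemize}
\item The first $a$ stuck holes are deleted. These are the absorptions.
\item The other $j-a$ have their prices lowered by one. These are the price steps. A hole that reaches price $0$ is no longer a token.
\item If one of the lowered holes had price $h(v)$, then $h(v)$ decreases by one.
\end{itemize}
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:round} for deletions]
\emph{Consistency.} No copy becomes free, the prices of copies only decrease, and no new tokens arise. The last rule of Step 3 preserves (C1). For (C2), suppose that $h(v)$ drops from $h$ to $h-1$. Then a hole of price $h$ at $v$ was stuck, so $v$ claimed every incident copy of price $h+1$. All these copies moved in Step 2 and now have price $h$. No incident copy had a larger price. Thus all copies incident to $v$ now have price at most $h$, as required.

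\emph{Errors.} Step 2 changes neither the seats nor their prices. Since $x=-r$, deleting a seat adds its weight to the error, and lowering a price subtracts $\gamma$. The new error is therefore $x_a$, which gives (R1). Holes have positive prices, so $x_{a+1}-x_a=w(p_{a+1})+\gamma\le1$. Now (R2) follows as for insertions.

\emph{Progress.} Let $P$ be the sum of the prices of the $N$ tokens. A token that has ended keeps its last price, which we take to be $L+1$ if it obtained a parked copy. Initially $P\ge N$, and always $P\le(L+1)N$. A successful claim increases $P$ by one, a price step decreases it by one, and nothing else changes it. Hence there are at most $LN+D$ successful claims.

A claim fails only when another claim on the same copy succeeds, so at most $LN+D$ claims fail. A token that survives a round made a claim or a price step in it. Therefore $RN'\le2(LN+D)+D$, which implies (R3).

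\emph{Cost.} We group the holes by vertex, and each hole reads at most one element of a bag. Competing claims are resolved by a concurrent write, and the values $x_a$ are prefix sums. There are $O(N)$ bag operations.
\end{proof}

\subsection{Processing a Whole Batch}\label{sec:batch}
Consider a batch of $b\ge1$ insertions or deletions. Let $B=qb$ and $R=1024/\gamma$. The algorithm has three parts.

\paragraph{Applying the updates.}
For each inserted edge, create $q$ free copies. For each deleted edge, remove its copies and leave their seats empty. This creates at most $B$ tokens, preserves consistency, and changes no surplus.

\paragraph{Trimming.}
Let $g(v)=\lceil x(v)\rceil$ and $Q(t)=\sum_v\max\{0,\,g(v)-t\}$. Let $\tau$ be the smallest integer with $\tau\ge6$ and $Q(\tau)\le B$. For a vertex set $S$, write
\[\mu(S)=\sum_{v\in S}\bigl(g(v)-\tau+1\bigr).\]
Start with $S=\{v:g(v)>\tau\}$, so that $\mu(S)\le2Q(\tau)\le2B$. If $\tau>6$, add vertices with $g(v)=\tau$ to $S$ until $\mu(S)\ge B$. This is possible because adding all of them would give $\mu(S)=Q(\tau-1)>B$. Each added vertex contributes $1$, so we still have $\mu(S)\le2B$.

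Now bring the error of each $v\in S$ into $(\tau-3,\tau-2]$. In an insertion batch, remove seats of $v$ until $x(v)\le\tau-2$, and free their occupants. In a deletion batch, add empty seats of price $h(v)$ until $x(v)\le\tau-2$. Both operations preserve consistency and create only tokens of the right kind.

Each seat changes the error by an amount in $[1-\delta,1]$, and $x(v)-(\tau-2)\le2(g(v)-\tau+1)$. So $v$ needs at most $3(g(v)-\tau+1)$ seats. After trimming, all errors are at most $\tau$, and the number of tokens is
\[N_0\le B+3\mu(S)\le7B.\]

\paragraph{Stages.}
For $i=0,1,2,\dots$, run $R$ rounds with threshold $\theta_i$, where
\[\theta_0=\tau-5,\qquad\theta_i=\tau+i\quad\text{for }i\ge1.\]
Stop as soon as no token remains.

\medskip
For the analysis, let $N_i$ be the number of tokens at the start of stage $i$, and let $D_i$ be the number of price steps in that stage. For a convex function $f$, we write $f'$ for its right derivative.

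\begin{lemma}\label{lem:convex}
If $f$ is convex and nondecreasing, then stage $i$ increases $\sum_vf(x(v))$ by at most
\[N_i\,f'(\theta_i)-\gamma D_i\,f'(\theta_i-1).\]
\end{lemma}
\begin{proof}
Consider one round and one vertex $v$. By convexity, (R1), and $f'\ge0$,
\[f(x'(v))-f(x(v))\le f'(x'(v))\,\bigl(x'(v)-x(v)\bigr)\le f'(x'(v))\,(a_v-\gamma d_v).\]
By (R2) and the monotonicity of $f'$, this is at most $a_vf'(\theta_i)-\gamma d_vf'(\theta_i-1)$. Sum over all vertices and rounds. The stage has at most $N_i$ absorptions, since each ends a token.
\end{proof}

\begin{lemma}\label{lem:decay}
For every $i\ge1$, we have $N_{i+1}\le N_i/4$.
\end{lemma}
\begin{proof}
By (R1) and (R2), a round never increases an error to a value above its threshold. All errors are at most $\tau$ after trimming. Hence they are at most $\theta_i-1$ when stage $i\ge1$ starts.

Apply Lemma~\ref{lem:convex} with $f(z)=\max\{0,\,z-\theta_i+1\}$. The sum starts at zero and stays nonnegative, and $f'(\theta_i-1)=f'(\theta_i)=1$. So $\gamma D_i\le N_i$. Now (R3) and $L=\delta/\gamma$ give
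\[RN_{i+1}\le2LN_i+4N_i/\gamma\le5N_i/\gamma\le RN_i/4.\qedhere\]
\end{proof}

In particular, the algorithm stops, and it ends in an equilibrium. To bound the surpluses, let $\phi(z)=\max\{1,2^z\}$ and define
\[\Phi^+=\sum_v\phi(r(v)),\qquad\Phi^-=\sum_v\phi(-r(v)).\]

\begin{lemma}\label{lem:potential}
After every batch, $\Phi^+\le64qn^2$ and $\Phi^-\le64qn^2$.
\end{lemma}
\begin{proof}
Both potentials start at $n$. Fix a batch. One of them is $\Phi=\sum_v\phi(x(v))$, and the other is $\sum_v\phi(-x(v))$.

The latter does not increase. Indeed, an error decreases only in trimming or in a round with $d_v>0$. In both cases its new value is above $\tau-6\ge0$, where $\phi(-x(v))$ has its minimum value $1$.

We turn to $\Phi$. Put $F=\phi'(\tau)=2^\tau\ln2$. Then $\phi'(\tau+t)=2^tF$ for all $t\ge-6$. By Lemma~\ref{lem:convex}, stage $0$ increases $\Phi$ by at most
\[\Bigl(\frac{N_0}{32}-\frac{\gamma D_0}{64}\Bigr)F.\]
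By Lemmas~\ref{lem:convex} and~\ref{lem:decay}, the later stages together increase it by at most
\[\sum_{i\ge1}N_i\,2^iF\le N_1F\sum_{i\ge1}4^{1-i}\,2^i=4N_1F.\]
By (R3) for stage $0$,
\[4N_1\le\frac{8LN_0+16D_0}{R}=\frac{\delta N_0}{128}+\frac{\gamma D_0}{64}.\]
The terms in $D_0$ cancel. Since $N_0\le7B$, all stages together increase $\Phi$ by at most
\begin{equation}\label{eq:stages}
\Bigl(\frac1{32}+\frac{\delta}{128}\Bigr)N_0F\le\frac{BF}{4}.
\end{equation}

Suppose that $\tau>6$. Each $v\in S$ had $x(v)>g(v)-1$ before trimming. By convexity, trimming it lowers $\Phi$ by at least
\[\phi(x(v))-\phi(\tau-2)\ge\phi'(\tau-2)\,\bigl(x(v)-\tau+2\bigr)\ge\frac F4\,\bigl(g(v)-\tau+1\bigr).\]
The total decrease is at least $\mu(S)F/4\ge BF/4$. By \eqref{eq:stages}, the batch does not increase $\Phi$.

Suppose instead that $\tau=6$. Then $\Phi\le64n$ after trimming. Since $F\le64$ and $B\le qn^2/2$, inequality \eqref{eq:stages} leaves $\Phi\le64n+8qn^2\le64qn^2$.
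\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:auction}]
Lemma~\ref{lem:potential} gives $|r(v)|\le6+\log(qn^2)$ after every batch. In particular, only $O(\log n)$ values of $g$ occur when a batch starts. We can thus find $\tau$ and $S$ from the bags of Section~\ref{sec:ds} in $O(B+\log n)$ work and $O(\log n)$ depth.

In an insertion batch there are no holes, so by (C1) and (C2) all seats of $v$ have price $h(v)$ or $h(v)+1$. To trim $v$, we read at most $3(g(v)-\tau+1)$ of them and take prefix sums of their weights. In a deletion batch, the number of seats to add is computed directly. So trimming takes $O(\sigma B+\log n)$ work and $O(\log n)$ depth.

By Lemma~\ref{lem:decay}, $\sum_iN_i=O(B)$ and there are $O(\log n)$ stages. By Lemma~\ref{lem:round}, the stages take $O(\sigma R\sum_iN_i)=O(\sigma B/\gamma)$ work and $O(R\log^2 n)$ depth. Each token touches $O(1)$ vertices and copies per round, so $O(B/\gamma)$ of them change. Reporting these and refreshing their bags fits in the same bounds.
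\end{proof}

\section{Batch-Dynamic Coreness and Related Measures}\label{sec:main}
We now run the auction for many thresholds at once. Let $K_0$ be the smallest power of two, at least $1$, with
\[\delta K_0\ge6+\log(4K_0n^2).\]
Then $1/\delta\le K_0=O(\delta^{-1}\log n)$. By Theorem~\ref{thm:auction}, the equilibrium of $\Auction(q,K)$ is accurate whenever $K\ge K_0$ and $q\le4K_0$.

\subsection{The Deterministic Algorithm}\label{sec:det}
For all integers $j$ and $t$ with $-2\le j\le\lceil\log n\rceil+1$ and $0\le t<1/\delta$, we run an instance $\Auction(q,K)$ with
\[k=2^j(1+t\delta),\qquad q=\max\{1,\,K_0/2^j\},\qquad K=qk.\]
Here $q$ and $K$ are integers with $K\ge K_0$ and $q\le4K_0$. So Lemma~\ref{lem:threshold} applies to every instance. Sort the thresholds as $k_1<\dots<k_I$. Then $I=O(\delta^{-1}\log n)$, $k_1=1/4$, $k_I\ge2n$, and $k_{i+1}\le(1+\delta)k_i$.

\begin{proof}[Proof of Theorems~\ref{thm:core} and~\ref{thm:density}]
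\emph{Vertex estimates.} We maintain the number $c(v)$ of instances in which $v$ is high. An isolated vertex has $\rho(v)=0$, so $c(v)=0$, and we output $0$.

Any other vertex has $1/2\le\rho(v)\le n$ by Lemma~\ref{lem:local}. It is therefore high in the first instance and not high in the last, so $c=c(v)$ satisfies $1\le c<I$. By counting, $v$ is high in one of the instances $c,\dots,I$, and it is not high in one of the instances $1,\dots,c+1$. Lemma~\ref{lem:threshold} gives
\[\frac{k_c}{1+4\delta}<\rho(v)<(1+4\delta)(1+\delta)\,k_c.\]
Let $\rho_{ALG}(v)$ be the right-hand side. Since $(1+4\delta)^2(1+\delta)\le1+10\delta\le1+\eps/2$, we have
\[\rho(v)\le\rho_{ALG}(v)\le(1+\eps/2)\,\rho(v).\]
Set $\core_{ALG}(v)=2\rho_{ALG}(v)$. By Lemma~\ref{lem:local},
\[\core(v)\le2\rho(v)\le\core_{ALG}(v)\le(2+\eps)\rho(v)\le(2+\eps)\,\core(v).\]

\emph{Density and arboricity.} Set $\rho_{ALG}=\max_v\rho_{ALG}(v)$ and $\lambda_{ALG}=2\rho_{ALG}$. The guarantees follow from Lemma~\ref{lem:local} and $\rho(G)\le\lambda(G)\le2\rho(G)$.

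\emph{Orientation.} Each instance orients every edge that has no parked copy. The edge leaves the endpoint that holds more of its copies, with ties broken by identifier. By \eqref{eq:seats}, every outdegree in instance $i$ is at most
\begin{equation}\label{eq:outdeg}
\frac{2s(v)}{q}\le2\,\frac{1+\delta}{1-\delta}\,k_i.
\end{equation}
Select the first instance $i$ without a high vertex. It has no parked copy, so it orients all edges. If $E\ne\emptyset$, then $i\ge2$ and instance $i-1$ has a high vertex. Hence $k_i\le(1+\delta)(1+4\delta)\rho(G)$, and \eqref{eq:outdeg} is at most $2(1+4\delta)^2\rho(G)\le(2+\eps)\rho(G)$.

\emph{Cost.} Initialization only computes the parameters of the $I$ instances. All instances process a batch in parallel. Their values of $q$ sum to
\[\frac1\delta\sum_j\max\{1,\,K_0/2^j\}=O\bigl(\delta^{-1}(K_0+\log n)\bigr)=O(\delta^{-2}\log n).\]
By Theorem~\ref{thm:auction}, the work is $O(b\,\sigma\,\delta^{-4}\log^2 n)$ and the depth is $O(\delta^{-2}\log^3 n)$.

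We group the reported changes by vertex to update $c(v)$, and by edge to update the orientations and their bags of outgoing edges. We also count the vertices with each positive value of $c(v)$, and the high vertices of each instance. One pass over these $O(I)$ counters gives $\rho_{ALG}$ and the selected instance. All of this fits in the same bounds.
\end{proof}

\subsection{Saving a Logarithm for Large Coreness}
We use the following concentration bound \cite[Lemmas A.1 and A.2]{GK25}. If $G_\pi$ keeps each edge of $G$ independently with probability $\pi$, then with high probability every vertex satisfies
\begin{equation}\label{eq:conc}
\bigl|\core(G_\pi,v)-\pi\,\core(G,v)\bigr|\le\delta\pi\,\core(G,v)+O(\delta^{-1}\log n).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Choose a power of two $K_1=\Theta(\delta^{-2}\log n)$ so that $K_1\ge K_0$ and the additive term in \eqref{eq:conc} is at most $\delta K_1$. Use the thresholds $k=2^j(1+t\delta)$ with $0\le t<1/\delta$ and
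\[\log K_1\le j\le\max\{\log K_1,\,\lceil\log n\rceil+1\},\]
and again list them as $k_1<k_2<\cdots$. Let $\pi_j=K_1/2^j$. When an edge $e$ is inserted, draw and store an independent integer $J_e$ with $\Pr[J_e\ge j]=\pi_j$. For threshold $k$, run $\Auction(1,\pi_jk)$ on the edges with $J_e\ge j$. The adversary is oblivious, so after any given batch these edges are distributed as $G_{\pi_j}$.

Assume that \eqref{eq:conc} holds for all $j$. We apply Lemmas~\ref{lem:threshold} and~\ref{lem:local} to $G_{\pi_j}$, and use $\pi_jk\ge K_1$.
\begin{itemize}
\item If $v$ is high, then $\core(G_{\pi_j},v)>\pi_jk/(1+4\delta)$. Hence $\core(G,v)\ge(1-6\delta)k$.
\item If $v$ is not high, then $\core(G_{\pi_j},v)<2(1+4\delta)\pi_jk$. Hence $\core(G,v)\le(2+12\delta)k$.
\end{itemize}
In particular, no vertex is high in the last instance. If $v$ is high in exactly $c$ instances, output $(2+12\delta)k_{c+1}$. The counting argument of Section~\ref{sec:det} shows that this is at least $\core(v)$. For $c=0$ it equals $(2+12\delta)K_1$. For $c\ge1$ we have $\core(v)\ge(1-6\delta)k_c$, so the output is at most $(2+O(\delta))\,\core(v)$. Dividing $\eps$ by a constant gives the stated guarantee.

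An inserted or deleted edge belongs to $\delta^{-1}\sum_j\pi_j\le2/\delta$ instances in expectation. With randomized grouping, each of them spends $O(1/\gamma)$ expected work on it. This is $O(\delta^{-3}\log n)$ per edge. The depth is as before.
\end{proof}

\section{Application: An Explicit Orientation}\label{sec:app}
\begin{proof}[Proof of Corollary~\ref{cor:orient}]
Fix $\delta=1/256$, and keep only the instances of Section~\ref{sec:det} with thresholds $2^j$. For an edge $e$, let $j(e)$ be the smallest $j$ whose instance has no parked copy of $e$. It exists because the last instance has no high vertex. Orient $e$ as instance $j(e)$ does.

Let $v$ be an endpoint of $e$. If $j(e)>-2$, then $v$ is high in instance $j(e)-1$, and Lemma~\ref{lem:threshold} gives
\[2^{j(e)}<2(1+4\delta)\rho(v).\]
This also holds if $j(e)=-2$, since $\rho(v)\ge1/2$. By \eqref{eq:outdeg}, instance $j$ contributes at most $2(1+4\delta)2^j$ outgoing edges to $v$. Summing over all $j$ with $2^j<2(1+4\delta)\rho(v)$, the outdegree of $v$ is at most $8(1+4\delta)^2\rho(v)\le9\rho(v)$.

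Each edge stores $O(\log n)$ bits that record which instances have a parked copy of it. From these, $j(e)$ is found with $O(1)$ word operations \cite{FW93}. An edge can change direction only if one of its copies moves. By Theorem~\ref{thm:auction}, a batch moves $O(b\log^2 n)$ copies over all instances. Grouping these moves by edge gives the reoriented edges within the stated work and depth.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BFK19} M. A. Bender, M. Farach-Colton, and W. Kuszmaul. Achieving optimal backlog in multi-processor cup games. In \emph{STOC}, 2019.
\bibitem{BB20} E. Berglin and G. S. Brodal. A simple greedy algorithm for dynamic graph orientation. \emph{Algorithmica}, 82, 2020.
\bibitem{Ber88} D. P. Bertsekas. The auction algorithm: A distributed relaxation method for the assignment problem. \emph{Annals of Operations Research}, 14, 1988.
\bibitem{BCT93} D. P. Bertsekas, D. A. Casta\~non, and H. Tsaknakis. Reverse auction and the solution of inequality constrained assignment problems. \emph{SIAM Journal on Optimization}, 3, 1993.
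\bibitem{BDH91} P. C. P. Bhatt, K. Diks, T. Hagerup, V. C. Prasad, T. Radzik, and S. Saxena. Improved deterministic parallel integer sorting. \emph{Information and Computation}, 94, 1991.
\bibitem{BBD26} G. E. Blelloch, A. C. Brady, L. Dhulipala, J. T. Fineman, K. N. Gowda, and C. Hutton. Faster parallel batch-dynamic algorithms for low out-degree orientation. arXiv:2602.17811, 2026.
\bibitem{CSS21} T.-H. H. Chan, M. Sozio, and B. Sun. Distributed approximate $k$-core decomposition and min-max edge orientation: Breaking the diameter barrier. \emph{Journal of Parallel and Distributed Computing}, 2021.
\bibitem{CCH24} C. Chekuri, A. B. Christiansen, J. Holm, I. van der Hoog, K. Quanrud, E. Rotenberg, and C. Schwiegelshohn. Adaptive out-orientations with applications. In \emph{SODA}, 2024.
\bibitem{CHR24} A. B. Christiansen, I. van der Hoog, and E. Rotenberg. Local density and its distributed approximation. arXiv:2411.12694, 2024.
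\bibitem{CF25} Y. S. Couto and C. G. Fernandes. Hardness of dynamic core and truss decompositions. arXiv:2509.13584, 2025.
\bibitem{DCS17} M. Danisch, T.-H. H. Chan, and M. Sozio. Large scale density-friendly graph decomposition via convex programming. In \emph{WWW}, 2017.
\bibitem{DDGW26} Q. De Man, L. Dhulipala, K. N. Gowda, and Z. Wang. Batch-dynamic coreness and applications with logarithmic work via balanced pressures. arXiv:2611.24905, 2026.
\bibitem{DS87} P. F. Dietz and D. D. Sleator. Two algorithms for maintaining order in a list. In \emph{STOC}, 1987.
\bibitem{DENS26} G. M. Domingues, D. Erman, M. H. Nguyen, and S. Solomon. Dynamic edge orientation in iterated logarithmic time. arXiv:2612.13679, 2026.
\bibitem{FW93} M. L. Fredman and D. E. Willard. Surpassing the information theoretic bound with fusion trees. \emph{Journal of Computer and System Sciences}, 47, 1993.
\bibitem{GK25} M. Ghaffari and J. Koo. Parallel batch-dynamic coreness decomposition with worst-case guarantees. In \emph{SPAA}, 2025. arXiv:2507.06334.
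\bibitem{GSSB15} Y. Gu, J. Shun, Y. Sun, and G. E. Blelloch. A top-down parallel semisort. In \emph{SPAA}, 2015.
\bibitem{HW26} S. Hiken and N. Wein. Dynamic edge orientation on low-arboricity graphs: Breaking the $\log n$ barrier. arXiv:2611.10161, 2026.
\bibitem{LSYDS22} Q. C. Liu, J. Shi, S. Yu, L. Dhulipala, and J. Shun. Parallel batch-dynamic algorithms for $k$-core decomposition and related graph problems. In \emph{SPAA}, 2022.
\bibitem{SW20} S. Sawlani and J. Wang. Near-optimal fully dynamic densest subgraph. In \emph{STOC}, 2020.
\bibitem{SCS20} B. Sun, T.-H. H. Chan, and M. Sozio. Fully dynamic approximate $k$-core decomposition in hypergraphs. \emph{ACM Transactions on Knowledge Discovery from Data}, 2020.
\bibitem{TG15} N. Tatti and A. Gionis. Density-friendly graph decomposition. In \emph{WWW}, 2015.
\end{thebibliography}
\end{document}
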